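\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\dr}{\mathbf{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Quotients of symplectic manifolds that embed in no Dirac manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A global obstruction is found to embedding the orbit space of a symplectic circle action in a Poisson or integrable Dirac manifold. It does not depend on the dimension of the target. It applies to a Hamiltonian action in dimension six and to an action on a closed symplectic manifold of dimension twelve. Both orbit spaces have Poisson embeddings near each of their points.

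\noindent \textbf{AMS Classification:} 53D17, 53D20, 70H45

\noindent \textbf{Keywords:} Dirac structures, singular reduction, Poisson embedding, isotropy Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}

Singular reduction turns a symplectic manifold with a proper symmetry into a stratified space whose strata are Poisson manifolds \cite{SL,FOR}. The construction extends to Dirac manifolds \cite{JRS}, and Jotz and Ratiu \cite{JR} showed that the structures on the strata can also be obtained from the isotropy type manifolds. A basic question is whether the resulting singular spaces really lie outside smooth Poisson and Dirac geometry, or whether each of them is a union of leaves in some larger manifold.

For a compact group $G$ acting with finitely many orbit types, $M/G$ embeds in a Euclidean space \cite{Schwarz} and its bracket extends to a bivector field. The difficulty is the Jacobi identity. This embedding problem goes back to \cite{LMS}. Egilsson \cite{Egilsson} proved that the bracket of the $1:1:2$ resonance space does not extend to the target of its Hilbert map. Davis \cite{Davis} and McMillan \cite{McM} obtained further negative results. All of these bound the dimension of the target, and the bound matters: McMillan's quotient $\R^4/\Z_3$ has no Poisson embedding in $\R^{12}$, but has one in $\R^{78}$. We know of no published example of a compact group acting on a symplectic manifold, with finitely many orbit types, for which all dimensions are excluded.

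The first goal of this paper is to give an obstruction that is valid in all dimensions. Consider a fixed point of a circle action with three weights equal to $\pm1$, not all of the same sign. We show that in \emph{every} ambient Poisson manifold the isotropy Lie algebra must change, in a nongeneric way, across the leaf that issues from this point. A smooth family of finite-dimensional Lie algebras can do this only on a nowhere dense set. So these leaves must have nowhere dense union (Theorem \ref{main}).

The second goal is to show that this condition can fail, even for semifree actions, whose quotients always embed locally. We give a Hamiltonian example with isolated fixed points on a complete K\"ahler manifold of real dimension six (Theorem \ref{ham}). We also give a non-Hamiltonian example on a closed symplectic manifold (Theorem \ref{closed}). Thus the global embedding problem for orbit spaces of symplectic manifolds has a negative answer, even when there is no local obstruction. We do not settle the local problem for linear actions; see Remark \ref{open}.

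The proof uses the formal Levi decomposition of Poisson structures \cite{Wade,Weinstein}, which was applied to the embedding problem in \cite{McM}. The new step is to carry it from the singular point to the adjacent leaf and to compare it there with a genericity statement. The examples are products of manifolds constructed by Anderson, Kronheimer and LeBrun \cite{AKL} and by McDuff \cite{McDuff}.

\subsubsection*{Notation and conventions}
Manifolds are smooth, second countable and finite-dimensional. A manifold is \emph{closed} if it is compact without boundary. We put $X_f=\{f,\cdot\}$ and extend brackets bilinearly to complex-valued functions. A function is \emph{flat} at a point if its Taylor series there is zero.

For a symplectic circle action on $(M,\omega)$, we write $\xi$ for the infinitesimal generator and $\alpha=\mathbf i_\xi\omega$. The open set on which the action is free is $M^\circ$. The closed one-form $\alpha$ defines a foliation of $M^\circ$, and \emph{leaf} means a leaf of this foliation. The action is \emph{semifree} if every point outside $M^\circ$ is fixed.

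\section{Generalities on Poisson and Dirac embeddings}

\subsection{Embeddings of orbit spaces}
Let a compact group $G$ act symplectically on $(M,\omega)$. A \emph{Poisson immersion} of $M/G$ in a Poisson manifold $(Y,\Pi)$ is a smooth $G$-invariant Poisson map $\phi:M\to Y$ with the following property: for every $f\in C^\infty(M)^G$ and every $m\in M$, there is $\tilde f\in C^\infty(Y)$ such that $f=\tilde f\circ\phi$ near $m$. It is an \emph{embedding} if, in addition, the induced map $M/G\to Y$ is a homeomorphism onto its image.

Let $\mathsf D\subset TY\oplus T^*Y$ be an integrable Dirac structure \cite{Courant}. \emph{Dirac immersions} and \emph{Dirac embeddings} are defined in the same way, with $\phi$ required to be a forward Dirac map. This means that
\begin{equation}\label{forward}
\mathsf D(\phi(m))=\{(T_m\phi(v),\beta)\mid v\in T_mM,\ \beta\in T^*_{\phi(m)}Y,\ \phi^*\beta=\mathbf i_v\omega\}
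\end{equation}
for all $m\in M$. Nothing is gained by allowing such targets.

\begin{lemma}\label{dirac}
If $M/G$ has a Dirac immersion, then it has a Poisson immersion.
\end{lemma}

\begin{proof}
In \eqref{forward}, each $\beta$ determines a unique $v$. Hence the projection $\mathsf D\to T^*Y$ is an isomorphism along $\phi(M)$, and therefore on an open neighborhood of $\phi(M)$. There $\mathsf D$ is the graph of a Poisson structure, and \eqref{forward} says that $\phi$ is a Poisson map.
\end{proof}

The next statement is well known.

\begin{lemma}\label{local}
For a semifree symplectic circle action, each point of $M/S^1$ has a neighborhood with a Poisson embedding.
\end{lemma}

\begin{proof}
The quotient $M^\circ/S^1$ is a Poisson manifold. Near a fixed point, the equivariant Darboux theorem identifies $M$ with $\R^{2r}\times\C^{p+q}$, with $p$ weights $1$ and $q$ weights $-1$ on the second factor. The invariant polynomials on $\C^{p+q}$ are generated by the quadratic ones, and these form the Lie algebra $\lie u(p,q)$. By the theorem of Schwarz \cite{Schwarz}, every invariant smooth function is a smooth function of the generators. Hence the resulting proper Poisson map to $\R^{2r}\times\lie u(p,q)^*$ is an embedding of the orbit space.
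\end{proof}

\subsection{Isotropy Lie algebras along the free part}
From here to the end of Subsection \ref{sub:obstruction}, $\phi:M\to(Y,\Pi)$ is a Poisson immersion of $M/S^1$. For $x\in M^\circ$ and $y=\phi(x)$, let
\[
\lie k(x)=\{\beta\in T^*_yY\otimes\C\mid \Pi^\sharp\beta=0\},\qquad
[\dr f(y),\dr g(y)]=\dr\{f,g\}(y),
\]
be the complexified isotropy Lie algebra of $Y$ at $y$. In coordinates, for arbitrary $f$ and $g$,
\begin{equation}\label{bracket}
\dr\{f,g\}=\sum_{i,j}\partial_if\,\partial_jg\;\dr\Pi^{ij}
+\text{terms linear in }\Pi^\sharp\dr f\text{ or in }\Pi^\sharp\dr g .
\end{equation}
So the first term on the right is the bracket of $\lie k(x)$.

The map $\phi^*$ sends $T^*_yY$ onto the annihilator of $\xi(x)$. The restriction of the Poisson tensor of $M$ to this annihilator has kernel $\R\alpha(x)$. Since $\phi$ is Poisson, it follows that
\begin{equation}\label{kernel}
\lie k(x)=\{\beta\mid \phi^*\beta\in\C\,\alpha(x)\}.
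\end{equation}
This is the kernel of a bundle map of constant rank. Thus $\lie k$ is a smooth vector bundle over $M^\circ$ with a smoothly varying Lie bracket. Its fibers need not be isomorphic.

Let $\lie a$ be a finite-dimensional complex Lie algebra. We call $x\in M^\circ$ \emph{$\lie a$-stable} if every homomorphism $\lie a\to\lie k(x)$ extends to a smooth family of homomorphisms $\lie a\to\lie k(x')$, defined for $x'$ near $x$.

\begin{proposition}\label{stable}
The set of $\lie a$-stable points is a union of leaves, and it contains a dense open subset of $M^\circ$.
\end{proposition}

\begin{proof}
The vector fields $X_{\tilde f\circ\phi}$, with $\tilde f\in C^\infty(Y)$, span $\ker\alpha$ at each point of $M^\circ$. The map $\phi$ intertwines the local flow of $X_{\tilde f\circ\phi}$ with that of $X_{\tilde f}$, which preserves $\Pi$. So the former flow is covered by smooth bracket-preserving isomorphisms of $\lie k$. This proves the first claim.

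Let $\mathcal L$ be the affine variety of Lie brackets on $\C^k$, where $k$ is the rank of $\lie k$. Let $\mathcal H$ be the variety of pairs $(c,j)$, where $c\in\mathcal L$ and $j:\lie a\to(\C^k,c)$ is a homomorphism. Write $p:\mathcal H\to\mathcal L$ for the projection. We claim that $\mathcal L$ has a finite partition into smooth locally closed subvarieties $S$ such that each $p^{-1}(S)$ is a finite union of smooth subvarieties mapping submersively to $S$.

Indeed, let $S$ be an irreducible locally closed subvariety of $\mathcal L$, and partition $p^{-1}(S)$ into finitely many smooth irreducible pieces. Shrink $S$ so that it is smooth and misses the images of the pieces that do not dominate it. By generic smoothness, after shrinking $S$ again the remaining pieces map submersively. The claim follows by Noetherian induction.

A trivialization of $\lie k$ over an open set $O$ gives a smooth map $c:O\to\mathcal L$. The finitely many sets $c^{-1}(S)$ are locally closed and cover $O$, so the union of their interiors is dense in $O$. Let $x$ lie in the interior of $c^{-1}(S)$, and let $j:\lie a\to\lie k(x)$ be a homomorphism. Then $p$ has a smooth local section over $S$ through $(c(x),j)$. Its composition with $c$ is the required family.
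\end{proof}

\section{Circle actions near a fixed point}

\subsection{The local model}
Let $m$ be a fixed point. By the equivariant Darboux theorem, we identify a neighborhood of $m$ with a neighborhood of $0$ in $V=\C^d$, with the standard symplectic form and a linear action with weights $a_1,\dots,a_d$. There $\alpha$ is a nonzero constant multiple of $\dr Q$, where $Q=\sum a_j|z_j|^2$.

We call $m$ \emph{resonant} if, after reordering, $(a_1,a_2,a_3)=\pm(1,-1,1)$. The other weights are arbitrary. Throughout this section $m$ is resonant. Inverting the action if necessary, we take the plus sign.

In a suitable small ellipsoid about $0$, the non-fixed points of $Q^{-1}(0)$ form a product of two odd-dimensional spheres and a cell. The non-free points among them lie in finitely many closed submanifolds of codimension at least two. Hence the free points form a connected set. We call the leaf containing this set the \emph{separatrix} of $m$.

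Let $V_1=\C^3\subset V$ be spanned by the first three coordinate axes, and put
\[
u=(z_1,\bar z_2,z_3)^T,\qquad v=(\bar z_1,-z_2,\bar z_3)^T,\qquad Q_1=v^Tu .
\]
Then $\{u_i,u_j\}=\{v_i,v_j\}=0$ and $\{u_i,v_j\}=\kappa\delta_{ij}$ for a constant $\kappa\ne0$. For $\eta\in\lie g:=\lie{sl}_3(\C)$, the functions $J_\eta=\kappa^{-1}v^T\eta u$ are invariant and satisfy
\[
\{J_\eta,J_{\eta'}\}=J_{[\eta,\eta']},\qquad \{J_\eta,Q_1\}=0 .
\]
The $J_\eta$ and $Q_1$ span the same space as the products $u_iv_j$. So they generate the invariant polynomials on $V_1$.

Fix a small $s>0$ and consider the curve
\[
x(t)=s\,(1+t,\,1-t,\,0,\dots,0)\in V_1\cap M^\circ .
\]
Since $Q(x(t))=4s^2t$, it crosses the separatrix at $t=0$. Put
\[
\lie h(t)=\{\eta\in\lie g\mid \dr J_\eta(x(t))\in\C\,\dr Q(x(t))\}.
\]
This condition says that $\eta u=cu$ and $v^T\eta=cv^T$ at $x(t)$, for some $c\in\C$. Taking traceless parts therefore identifies the Lie algebra
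\[
\{\eta\in\lie{gl}_3(\C)\mid\eta u=0,\ v^T\eta=0\}
\]
with $\lie h(t)$. Let $u'=(1-t,1+t,0)^T$, $v'=(1-t,-1-t,0)^T$ and $e=(0,0,1)^T$. The former algebra has the basis
\[
E=ee^T,\qquad A=u'e^T,\qquad B=ev'^T,\qquad Z=u'v'^T-4t\,ee^T .
\]
Since $v'^Tu'=-4t$, the brackets are
\begin{equation}\label{osc}
[E,A]_t=-A,\qquad [E,B]_t=B,\qquad [A,B]_t=Z+8tE,\qquad [Z,\cdot\,]_t=0 .
\end{equation}
Let $\lie h$ be the abstract vector space with basis $E,A,B,Z$, and let $\lie h_t$ be $\lie h$ with the bracket \eqref{osc}. We have obtained a smooth family of isomorphisms $\eta_t:\lie h_t\to\lie h(t)$. The algebra $\lie h_0$ is solvable, while $\lie h_t\cong\lie{gl}_2(\C)$ for $t\neq0$. This change can be detected inside a larger algebra, provided $\lie h_0$ splits off as a module.

\begin{lemma}\label{jump}
Let $\lie k_t$ be a smooth family of Lie algebras, and let $\iota_t:\lie h\to\lie k_t$ be a smooth family of linear maps with
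\begin{equation}\label{first}
[\iota_tp,\iota_tq]=\iota_t[p,q]_t+O(t^2)\qquad\text{for }p,q\in\lie h .
\end{equation}
Assume that there is a linear map $\varpi:\lie k_0\to\lie h$ such that
\begin{equation}\label{retract}
\varpi\iota_0=\mathrm{id},\qquad \varpi[\iota_0p,\beta]=[p,\varpi\beta]_0\qquad\text{for }p\in\lie h,\ \beta\in\lie k_0 .
\end{equation}
Then $\iota_0$ does not extend to a smooth family of homomorphisms $\lie h_0\to\lie k_t$.
\end{lemma}

\begin{proof}
Suppose that $\iota_t+t\gamma_t$ is such a family, and put $g=\varpi\gamma_0$. Take the coefficient of $t$ in the homomorphism condition and apply $\varpi$. This gives
\[
\frac{d}{dt}\Big|_{t=0}[p,q]_t+[gp,q]_0+[p,gq]_0-g[p,q]_0=0 .
\]
For $(p,q)=(A,B)$ we get $gZ\in 8E+\operatorname{span}(A,B,Z)$. Hence $[gZ,A]_0\in-8A+\C Z$ is nonzero. But for $(p,q)=(Z,A)$ we get $[gZ,A]_0=0$.
\end{proof}

\subsection{Levi coordinates}
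We now lift the functions $J_\eta$ to $Y$. Let $y_0=\phi(m)$, and let $\psi$ be the restriction of $\phi$ to $V_1$. The next lemma adapts the formal Levi decomposition \cite{Wade,Weinstein} to the immersion. We do not assume that $\Pi(y_0)=0$.

\begin{lemma}\label{levi}
There are a finite-dimensional $\lie g$-module $W$, a linear form $\ell$ on $W$, and a linear map $\sigma:\lie g\oplus W\to C^\infty(Y,\C)$ such that
\begin{itemize}
\item[{\rm(i)}] $w\mapsto\dr\sigma(w)(y_0)$ is an isomorphism $\lie g\oplus W\to T^*_{y_0}Y\otimes\C$;
\item[{\rm(ii)}] $\{\sigma(\eta),\sigma(w)\}-\sigma(\eta\cdot w)$ is flat at $y_0$, for $\eta\in\lie g$ and $w\in\lie g\oplus W$;
\item[{\rm(iii)}] $\sigma(\eta)\circ\phi-J_\eta$ is flat at $0$, for $\eta\in\lie g$;
\item[{\rm(iv)}] $\sigma(w)\circ\psi-\ell(w)Q_1$ is flat at $0$, for $w\in W$.
\end{itemize}
\end{lemma}

\begin{proof}
By Borel's lemma, it is enough to work in the algebra $\mathcal O$ of complex formal functions at $y_0$. Let $\lie m$ be its maximal ideal. The image of the Poisson homomorphism $\phi^*$ consists of invariant formal series on $V$, and it contains $J(\lie g)$ and $Q_1$.

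The set $\mathcal A=\{f\in\mathcal O\mid\phi^*f\in J(\lie g)\}$ is a closed Lie subalgebra contained in $\lie m$, and it maps onto $\lie g$. Since $\dr J_\eta(0)=0$, we have
\[
\{f,g\}(y_0)=\{\phi^*f,\phi^*g\}(0)=0\qquad\text{for }f\in\mathcal A,\ g\in\mathcal O .
\]
Hence $\{\mathcal A,\lie m^r\}\subset\lie m^r$ for all $r$. So $\mathcal A$ is the inverse limit of the finite-dimensional Lie algebras $\mathcal A_r=\mathcal A/(\mathcal A\cap\lie m^r)$. For $r\geq3$, the map $\mathcal A\to\lie g$ factors through $\mathcal A_r$.

By Levi's theorem, $\mathcal A_3\to\lie g$ has a section. Given a section into $\mathcal A_r$, apply the same theorem to the preimage of its image in $\mathcal A_{r+1}$. In the limit we obtain a homomorphism $\sigma:\lie g\to\mathcal A$ with $\phi^*\sigma(\eta)=J_\eta$. It makes $\lie m$ a $\lie g$-module.

Put $\mathcal I=\{f\in\lie m\mid\psi^*f\in\C Q_1\}$. This is a closed submodule, because $J_\eta$ depends only on the coordinates of $V_1$ and commutes with $Q_1$. Choose $\tilde Q\in\mathcal I$ with $\psi^*\tilde Q=Q_1$. For $f\in\lie m$, the series $\psi^*f$ is a power series without constant term in the $J_\eta$ and $Q_1$. Substituting $\sigma(\eta)$ and $\tilde Q$ in this series gives an element that differs from $f$ by an element of $\ker\psi^*\subset\mathcal I$. Therefore
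\[
\lie m=\sigma(\lie g)+\mathcal I+\lie m^2 .
\]
Elements of $\psi^*\lie m^2$ vanish to order four, and $J(\lie g)\cap\C Q_1=0$. Hence $\lie m/\lie m^2=\lie g\oplus W$, where $W=\mathcal I/(\mathcal I\cap\lie m^2)$.

The modules $\mathcal I/(\mathcal I\cap\lie m^r)$ are completely reducible. So we can choose compatible equivariant lifts of $W$ to all of them. Their limit is an equivariant map $\sigma:W\to\mathcal I$. Define $\ell$ by $\psi^*\sigma(w)=\ell(w)Q_1$.
\end{proof}

Lemma \ref{levi} says nothing directly about the isotropy at points other than $y_0$, since flat terms can change the isomorphism type of a Lie algebra. We remove this difficulty with a flow that contracts a ray of the separatrix exponentially. Put $x=x(0)$ and $y=\phi(x)$.

\begin{proposition}\label{transport}
If $s$ is small enough, there is a linear map $\sigma':\lie g\oplus W\to C^\infty(Y,\C)$ such that
\begin{itemize}
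\item[{\rm(i)}] $w\mapsto\dr\sigma'(w)(y)$ is an isomorphism $\lie g\oplus W\to T^*_yY\otimes\C$;
\item[{\rm(ii)}] $\{\sigma'(\eta),\sigma'(w)\}-\sigma'(\eta\cdot w)$ has zero $2$-jet at $y$, for $\eta\in\lie g$ and $w\in\lie g\oplus W$;
\item[{\rm(iii)}] $\sigma'(\eta)\circ\phi-J_\eta$ has zero $2$-jet at $x$, for $\eta\in\lie g$;
\item[{\rm(iv)}] $\dr(\sigma'(w)\circ\psi)(x)$ vanishes on the kernel of $\dr Q_1(x)$ in $T_xV_1$, for $w\in W$.
\end{itemize}
\end{proposition}

\begin{proof}
The real function $h=\pm\operatorname{Im}(z_1z_2)$ equals $J_\zeta$ for some $\zeta\in\lie g$. Its Hamiltonian flow $\Phi_\tau$ is linear and preserves $V_1$ and $Q_1$. With the right choice of sign,
\[
\Phi_\tau(x)=e^{-\tau}x,\qquad J_\eta\circ\Phi_\tau=J_{e^{\tau\operatorname{ad}\zeta}\eta}.
\]
Choose $\tilde h\in C^\infty(Y)$ and a ball $U$ about $0$ such that $\tilde h\circ\phi=h$ on $U$ and $\phi(\overline U)$ lies in a chart of $Y$. Take $s$ so small that $x\in U$.

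Conditions (i)--(iv) involve only the $3$-jets at $y$ of the functions $\sigma'(w)$, with $w$ in a basis. Introduce one more unknown $\delta$, and express (i) by requiring that $\delta$ times the determinant of the map in (i) be $1$. The conditions then form a finite system of polynomial equations $P_1=\dots=P_n=0$ in finitely many complex unknowns. Suppose that it has no solution. By the Nullstellensatz, there are polynomials $R_i$ with
\begin{equation}\label{null}
R_1P_1+\dots+R_nP_n=1 .
\end{equation}

Let $\Psi_\tau$ be the flow of $X_{\tilde h}$. For every $\tau\geq0$ it is defined near $y$, and $\Psi_\tau\circ\phi=\phi\circ\Phi_\tau$ near $x$. In particular, $\Psi_\tau(y)=\phi(e^{-\tau}x)$ stays in a compact subset of the chart, at distance $O(e^{-\tau})$ from $y_0$. Apply Gronwall's inequality to the variational equations along this trajectory. It shows that the $3$-jet of $\Psi_\tau$ at $y$ and the inverse of $T_y\Psi_\tau$ are $O(e^{C\tau})$ for some $C$.

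With $\sigma$ as in Lemma \ref{levi}, define
\[
\sigma_\tau(w)=\sigma(e^{-\tau\zeta}\cdot w)\circ\Psi_\tau .
\]
The $3$-jets of these functions at $y$ grow at most exponentially in $\tau$. For large $\tau$ they satisfy (i), by Lemma \ref{levi}(i). The corresponding inverse determinant $\delta_\tau$ also grows at most exponentially.

The map $\Psi_\tau$ is Poisson, and $e^{-\tau\zeta}$ respects the action map $\lie g\times(\lie g\oplus W)\to\lie g\oplus W$. So, by Lemma \ref{levi}(ii)--(iv), the errors of $\sigma_\tau$ in (ii)--(iv) come from finitely many fixed flat functions. These are composed with $\Psi_\tau$ or $\Phi_\tau$ and multiplied by coefficients of at most exponential growth. The derivatives of a flat function at $\Psi_\tau(y)$, or at $e^{-\tau}x$, are $O(e^{-r\tau})$ for every $r$. By the chain rule, the errors are $O(e^{-r\tau})$ for every $r$ as well.

Now evaluate \eqref{null} on the jets of $\sigma_\tau$ and on $\delta_\tau$. Each $R_i$ grows at most exponentially, and each $P_i$ decays faster than any exponential. The left side tends to $0$, a contradiction. So the system has a solution, and any smooth functions with these $3$-jets define $\sigma'$.
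\end{proof}

\section{Orbit spaces without Poisson embeddings}

\subsection{The obstruction}\label{sub:obstruction}

\begin{theorem}\label{main}
Let the circle act symplectically on $(M,\omega)$. Assume that $M/S^1$ has an immersion in a Poisson manifold, or in an integrable Dirac manifold, of any finite dimension. Then the union of the separatrices of all resonant fixed points is nowhere dense in $M$.
\end{theorem}

\begin{proof}
By Lemma \ref{dirac}, we may assume that there is a Poisson immersion $\phi$. The Lie algebra $\lie h_0$ in \eqref{osc} is the same for all resonant fixed points. By Proposition \ref{stable}, it is therefore enough to show that, for each of them, the point $x=x(0)$ of its separatrix is not $\lie h_0$-stable. We check the hypotheses of Lemma \ref{jump} for $\lie k_t=\lie k(x(t))$.

Let $\sigma'$ be as in Proposition \ref{transport}, and put $y(t)=\phi(x(t))$. For $p\in\lie h$, let $\beta_t(p)$ be the differential at $y(t)$ of the function $\sigma'(\eta_tp)$. By Proposition \ref{transport}(iii),
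\[
\phi^*\beta_t(p)=\dr J_{\eta_tp}(x(t))+O(t^2).
\]
The first term on the right lies in $\C\,\alpha(x(t))$, by the definition of $\lie h(t)$. By \eqref{kernel} and constancy of rank, there is a smooth family of linear maps $\iota_t:\lie h\to\lie k_t$ with $\iota_t=\beta_t+O(t^2)$. In particular, $\Pi^\sharp\beta_t(p)=O(t^2)$. Then \eqref{bracket} and Proposition \ref{transport}(ii) give
\begin{align*}
[\iota_tp,\iota_tq]&=\dr\{\sigma'(\eta_tp),\sigma'(\eta_tq)\}(y(t))+O(t^2)\\
&=\beta_t([p,q]_t)+O(t^2)=\iota_t[p,q]_t+O(t^2).
\end{align*}
This is \eqref{first}.

By Proposition \ref{transport}(i), every $\beta\in\lie k_0$ can be written uniquely as $\dr\sigma'(\eta+w)(y)$, with $\eta\in\lie g$ and $w\in W$. Restrict $\phi^*\beta\in\C\,\alpha(x)$ to $T_xV_1$. Parts (iii) and (iv) of the proposition show that $\dr J_\eta(x)\in\C\,\dr Q_1(x)$. Since $\dr Q_1(x)=\dr Q(x)$, this means that $\eta\in\lie h(0)$. Define $\varpi\beta=\eta_0^{-1}(\eta)$. Then $\varpi\iota_0=\mathrm{id}$. By part (ii),
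\[
[\iota_0p,\beta]=\dr\sigma'\big([\eta_0p,\eta]+(\eta_0p)\cdot w\big)(y),
\]
and so $\varpi[\iota_0p,\beta]=[p,\varpi\beta]_0$. This is \eqref{retract}.

By Lemma \ref{jump}, the homomorphism $\iota_0:\lie h_0\to\lie k(x)$ does not extend along the curve $x(t)$. Hence $x$ is not $\lie h_0$-stable.
\end{proof}

\begin{remark}
The theorem also constrains the strata with finite isotropy. Let $F$ be a component of the fixed set of $\Z_a\subset S^1$, with its action of $S^1/\Z_a$. Then $F^\circ$ is an open subset of the isotropy type manifold $M_{\Z_a}$, as in \cite{FOR,JR}. Hamiltonian vector fields of invariant functions are tangent to $F$, and invariant functions on $F$ extend to invariant functions on $M$. So a Poisson immersion of $M/S^1$ restricts to one of $F/S^1$. In this way Theorem \ref{main} applies to fixed points with three weights $\pm(a,-a,a)$.
\end{remark}

\subsection{A Hamiltonian example in dimension six}
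We use the Gibbons--Hawking manifolds with infinitely many centers; see \cite{AKL}, and \cite{Hattori} for general configurations. Let $p_1,p_2,\dots$ be distinct points of $\R^3$ with $\sum_j(1+|p_j|)^{-1}<\infty$. Then there is a complete connected hyperk\"ahler four-manifold $N$ with a tri-Hamiltonian circle action that has the following properties. The moment map $\nu=(\nu_1,\nu_2,\nu_3)$ induces a homeomorphism $N/S^1\to\R^3$. The action is free except for one fixed point over each $p_j$, with weights $(1,-1)$.

\begin{theorem}\label{ham}
There is a complete connected K\"ahler manifold $M$ of real dimension six, with a semifree Hamiltonian circle action with isolated fixed points, such that
\begin{itemize}
\item[{\rm(i)}] each singular point of $M/S^1$ has a neighborhood with a Poisson embedding in $\lie u(2,1)^*$;
\item[{\rm(ii)}] $M/S^1$ has no immersion, and hence no embedding, in any finite-dimensional Poisson or integrable Dirac manifold.
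\end{itemize}
\end{theorem}

\begin{proof}
Let $c_1,c_2,\dots$ enumerate $\mathbb Q$, and take $p_j=(c_j,2^j,0)$. Give $N$ its first K\"ahler structure. Let $M=N\times\C$, with the diagonal action and weight $1$ on $\C$. The action is semifree. Its fixed points are isolated and have weights $(1,-1,1)$. So they are resonant, and (i) follows from the proof of Lemma \ref{local}.

With the convention $\dr\mu=\alpha$, a moment map is $\mu=\nu_1-\frac12|z|^2$. Its values at the fixed points are exactly the rational numbers. The map $\nu\times\mathrm{id}:M\to\R^3\times\C$ is proper and surjective, with connected fibers. The set $\mu^{-1}(c)\cap M^\circ$ is the preimage under this map of a copy of $\R^4$ with at most one point removed. So it is connected, and it is a single leaf.

The union of the separatrices is therefore $\mu^{-1}(\mathbb Q)\cap M^\circ$. This set is dense, because $\mu$ is a submersion on $M^\circ$. Theorem \ref{main} gives (ii).
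\end{proof}

\subsection{Closed manifolds}
A closed manifold has only finitely many separatrices, but a single one may be dense. Let $\Gamma\subset\R$ be the group of periods of $\alpha$. The next lemma is a version of classical connectedness arguments \cite{Atiyah,AL,McDuff}. We include a proof because $\Gamma$ is not assumed to be discrete.

\begin{lemma}\label{dense}
Consider an effective non-Hamiltonian symplectic circle action on a closed connected manifold $M$. Then every fixed point has weights of both signs. If $\Gamma$ is dense in $\R$, then every leaf is dense in $M$.
\end{lemma}

\begin{proof}
Let $\widetilde M$ be the universal cover of $M$, and let $\widetilde M^\circ$ be the preimage of $M^\circ$. Let $\mu$ be a primitive of $\alpha$ on $\widetilde M$. It is a Morse--Bott function with even indices and coindices. Since $\Gamma\ne0$, it is unbounded above and below. Consider its gradient flow for the lift of an invariant metric. As $M$ is compact, this flow is complete, and each half-trajectory on which $\mu$ is bounded converges to a critical point.

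Let $\Omega$ be obtained from $\widetilde M^\circ$ by removing those stable and unstable manifolds of critical components that have positive codimension. The complement of $\Omega$ in $\widetilde M$ is a countable union of immersed submanifolds of codimension at least two. So $\Omega$ is dense and, by transversality, path connected. It is also invariant under the flow.

Suppose that a critical component $C$ is a local minimum. Let $\mathcal B$ be its basin for the downward flow, which is open. The closure of $\mathcal B$ is invariant under the flow, and $\mu\geq\mu(C)$ on it. So a point of $\overline{\mathcal B}\cap\Omega$ flows down to a critical component whose basin is open. This basin meets $\mathcal B$, and hence equals it. Thus $\mathcal B\cap\Omega$ is nonempty, open and closed in $\Omega$. It follows that $\mu\geq\mu(C)$ everywhere, a contradiction. Local maxima are excluded in the same way. This proves the first claim.

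Consequently, $\mu$ maps each trajectory in $\Omega$ diffeomorphically onto $\R$. For every $c\in\R$, the flow gives a continuous retraction of $\Omega$ onto $\Omega\cap\mu^{-1}(c)$, so the latter set is connected. It is dense in $\widetilde M^\circ\cap\mu^{-1}(c)$, since $\Omega$ is dense and invariant under the flow. Hence $\widetilde M^\circ\cap\mu^{-1}(c)$ is connected.

The images of these level sets in $M$ are therefore the leaves. The preimage of a leaf has the form $\widetilde M^\circ\cap\mu^{-1}(c+\Gamma)$, and this set is dense if $\Gamma$ is.
\end{proof}

McDuff \cite{McDuff} constructed a closed connected symplectic six-manifold $(N,\omega_N)$ with a semifree, non-Hamiltonian symplectic circle action whose fixed set is nonempty. The example is reviewed in \cite{ChoKim}. We use no other property of it.

\begin{theorem}\label{closed}
\begin{itemize}
\item[{\rm(i)}] Let the circle act symplectically on a closed connected manifold $M$, with a resonant fixed point. If $M/S^1$ has a Poisson or Dirac immersion, then $[\mathbf i_\xi\omega]$ is a real multiple of an integral class.
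\item[{\rm(ii)}] Let $M=N\times N$, where $N$ is McDuff's manifold. Give $M$ the diagonal action and the form $\omega_N\oplus\theta\omega_N$, with $\theta>0$ irrational. Then the compact space $M/S^1$ has a Poisson embedding near each of its points. It has no immersion in any finite-dimensional Poisson or integrable Dirac manifold.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The action is effective, since it has a weight $1$. If $\Gamma$ were dense, the separatrix of the resonant point would be dense by Lemma \ref{dense}. This contradicts Theorem \ref{main}. So $\Gamma$ is cyclic, which is the claim.

(ii) The diagonal action is semifree, so local embeddings exist by Lemma \ref{local}. Let $n\in N$ be a fixed point. By Lemma \ref{dense}, both $1$ and $-1$ are weights at $n$. Each occurs at least twice at $(n,n)$, so this point is resonant. If $\gamma\neq0$ is a period of the action on $N$, then $\Gamma$ contains $\gamma$ and $\theta\gamma$. Hence $\Gamma$ is not cyclic, and (i) applies.
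\end{proof}

\begin{remark}\label{open}
The obstruction is global. For a Hamiltonian action with proper moment map, the critical values form a discrete set, and the conclusion of Theorem \ref{main} holds automatically. In particular, we do not decide whether every linear quotient $V/G$, with $G$ compact, has a Poisson embedding near the origin. Nor do we decide the question for closed Hamiltonian manifolds, or for a single Marsden--Weinstein quotient. Theorems \ref{ham} and \ref{closed} show that a positive answer to the local problem would not give global embeddings of orbit spaces in general.
\end{remark}

\end{document}
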